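\documentclass[11pt,letterpaper]{amsart}

\usepackage{amssymb}
\usepackage{tikz}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Sym}{\mathit{Sym}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\oA}{\otimes_A}

\begin{document}

\title[The planar algebra of the asymptotic inclusion]
{A short computation of the planar algebra of the asymptotic inclusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Curran described the planar algebra of Ocneanu's asymptotic inclusion by means of two elements $p$ and $q$, built from the planar algebra of the original finite-depth subfactor. We give a short proof of his theorem. Parseval's identity shows that $p$ and $q$ are the images of Temperley--Lieb diagrams under an isometry of bimodules, and the formula for the action of a tangle then reduces to counting closed loops. The proof needs no skein theory for $q$, no construction of a Jones tower and no verification of the planar algebra axioms, and it does not pass through the Longo--Rehren inclusion.
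\end{abstract}

\maketitle

\section*{Introduction}

To a finite-depth inclusion $M_0 \subset M_1$ of hyperfinite $II_1$ factors, with Jones tower converging to $M_\infty$, Ocneanu \cite{ocn} attached a second subfactor of finite index, the \textit{asymptotic inclusion} $M_1 \vee (M_1' \cap M_\infty) \subset M_\infty$. It plays the part of a quantum double \cite{evk,izumi,mug2}. Popa \cite{pop1,pop2} recognized it as a case of his \textit{symmetric enveloping inclusion}, which is defined without any assumption of hyperfiniteness. Its standard invariant may therefore be computed in whichever model of the subfactor is most convenient.

A convenient model is the tower $M_0 \subset M_1 \subset \dotsb$ that Guionnet, Jones and Shlyakhtenko \cite{gjs} build from a subfactor planar algebra $\mc P$. Its symmetric enveloping algebras $M_j \boxtimes M_j^{op}$ were drawn as algebras of diagrams by Curran, Jones and Shlyakhtenko \cite{cjs}. For $\mc P$ of finite depth, Curran \cite[Theorem 4.6]{cur} then identified the planar algebra of
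\begin{equation*}
A = M_0 \otimes M_0^{op} \ \subset\ B = M_0 \boxtimes M_0^{op}
\end{equation*}
with an explicit planar algebra $\Sym(\mc P)$. Its box spaces are cut out, by a projection $p$, from those of the subfactor $A \subset C = M_k \otimes M_k^{op}$ for large $k$. A tangle acts by doubling its strings, attaching copies of a $3$-box $q$ around each disc, and multiplying by a scalar.

Curran's proof develops a skein theory for $p$ and $q$, builds the Jones tower of $A \subset B$ from it, and computes two rows of relative commutants. It then shows by a topological case analysis that the proposed action respects composition, and compares the two planar algebras on generating tangles. There is also a categorical approach to the same invariant. One verifies the axioms of the Longo--Rehren Q-system \cite{lr}, identifies the resulting subfactor with the asymptotic or symmetric enveloping inclusion by Masuda's theorems \cite{mas1,mas2}, and recovers the standard invariant from the Q-system \cite{longo,mug1}. For modular categories, Liu and Xu \cite{lx} give an explicit planar algebra along these lines.

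The proof in this paper uses neither of these developments. The spaces $A' \cap B^{\oA n}$ already form a planar algebra, so it is enough to transport its structure, and there are no axioms to check. Gluing the two tensor factors of $C$ along their strings gives a map $\Psi: C \to B$, and the one computation we need is
\begin{equation*}
\tau\bigl(\Psi(c_1)\dotsm\Psi(c_n)\bigr) = \langle c_1 \oA \dotsb \oA c_n, \omega_n\rangle ,
\end{equation*}
where $\omega_2 = p$ and $\omega_3$ is a multiple of $q$. This is Parseval's identity in a box space of $\mc P$. The case $n = 2$ embeds $B$ in $C$ as an $A$-bimodule, and the case $n=3$ says that $q$ comes from a Temperley--Lieb diagram for $A \subset B$. Once $q$ is replaced by that diagram, Curran's doubled tangle is the original tangle together with some closed loops.

Several ingredients are borrowed. The elements $p$ and $q$ and the definition of $\Sym(\mc P)$ are from \cite{cjs,cur}. The map $\Psi$, and in substance the case $n=2$, appear in \cite{cjs}, where they give the index. The guiding idea, that the bimodule ${}_AB_A$ and its multiplication determine everything, is that of Longo's Q-systems \cite{longo}. Thickening a planar graph and counting boundary loops is a familiar device (see \cite{fk}), and a similar count occurs for intermediate subfactors \cite{bakshi}.

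Section \ref{sec:background} states the general results that we assume. Section \ref{sec:gluing} proves the identity above, and Section \ref{sec:commutants} deduces from it the higher relative commutants. In Section \ref{sec:palg} we define the action of tangles, making explicit two conventions that disconnected tangles require, and prove the main result, Theorem \ref{main}.

\section{Background and preliminaries}\label{sec:background}

Throughout, $\mc P = (P_j)_{j \geq 0}$ is a finite-depth subfactor planar algebra of modulus $\delta > 1$. Distinguished intervals of boxes with marked points are unshaded, and $0$-boxes of either shading are identified with scalars. Inner products are linear in the first variable.

\medskip
\noindent\textbf{Diagrams:}
Let $V(s,t)$ be a copy of $P_{s+t}$, drawn as boxes with $2s$ strings on top, $2t$ strings on the bottom and unshaded sides. We write $x \circ y$ for $x$ stacked above $y$, and $x \wedge y$ for $x$ placed to the left of $y$. The reflections of $x \in V(s,t)$ in a horizontal and in a vertical line are $x^* \in V(t,s)$ and $x^\dagger \in V(s,t)$; both depend conjugate-linearly on $x$. We identify $P_j$ with $V(0,j)$, a Hilbert space for $\langle \xi,\eta\rangle = \xi \circ \eta^*$.

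Under $\circ$ and $*$, the space $V(s,s)$ is a finite-dimensional C$^*$-algebra, with a trace $\Tr$ given by closing the strings. Its simple summands correspond to the even vertices of the principal graph within distance $2s$ of the root. Minimal projections $e \in V(s,s)$ and $e' \in V(t,t)$ belong to the same vertex exactly when $e = a \circ a^*$ and $e' = a^* \circ a$ for some $a \in V(s,t)$.

Fix $k \geq 1$ so large that every even vertex $v$ occurs in $V(k,k)$. Let $e^v_{ij}$, $1 \leq i,j \leq n_v$, be matrix units for the summand at $v$. Put $\mu_v = \Tr(e^v_{11})$, and let $I = \sum_v \mu_v^2$ be the global index. Splitting the unit $1_s$ of $V(s,s)$ into minimal projections, we get for every $s$ a finite sum
\begin{equation}\label{eq:depth}
1_s = \sum_i a_i \circ a_i^*, \qquad a_i \in V(s,k).
\end{equation}

\medskip
\noindent\textbf{Planar algebra subfactors:}
Let $L_s \in V(0,s)$ be the sum of all loopless Temperley--Lieb diagrams, and put $\hat x = L_s \circ x \in P_j$ for $x \in V(s,j)$. The space $Gr_j = \bigoplus_s V(s,j)$ is an algebra with involution $\dagger$. The product $xy$ is obtained from $x \wedge y$ by joining the last $j$ bottom strings of $x$ to the first $j$ bottom strings of $y$. The trace $\tau_j(x)$ is $\delta^{-j}$ times the closure of $\hat x$ by $j$ nested arcs. Adding an arc in the middle of the bottom edge includes $Gr_j$ in $Gr_{j+1}$, so that $Gr_0$ acts on each side of $Gr_j$ by $\wedge$. These are the pictures of \cite{cjs,cur}, with the side strings bent downwards.

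\begin{theorem}[\cite{gjs}]\label{thm:gjs}
The trace $\tau_j$ is positive and faithful, and the completion $M_j$ of $Gr_j$ is a $II_1$ factor. The $M_j$ form the Jones tower of $M_0 \subset M_1$, with the usual Temperley--Lieb elements as Jones projections. Moreover $M_0' \cap M_j = P_j$, and the planar algebra of $M_0 \subset M_1$ is $\mc P$.
\end{theorem}

We write $\dagger$ for the adjoint in every factor, and $\tau$ for its normalized trace. Tensor products of factors are von Neumann tensor products. Put $\bar y = (y^\dagger)^{op}$, so that $y \mapsto \bar y$ is a conjugate-linear isomorphism of $M_j$ onto $M_j^{op}$.

\medskip
\noindent\textbf{The symmetric enveloping algebra:}
Let $B^0 = \bigoplus_{s,t} V(s,t)$, with product $\wedge$, involution $\dagger$, and trace $\tau(b) = L_s \circ b \circ L_t^*$ for $b \in V(s,t)$.

\begin{theorem}[\cite{cjs}]\label{thm:cjs}
The trace $\tau$ is positive and faithful, and the completion $B = M_0 \boxtimes M_0^{op}$ of $B^0$ is a $II_1$ factor. The map $x \otimes \bar y \mapsto x \circ y^*$, for $x,y \in Gr_0$, extends to an inclusion of $A = M_0 \otimes M_0^{op}$ in $B$.
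\end{theorem}

We assume nothing else about $A \subset B$, not even that its index is finite.

\medskip
\noindent\textbf{The planar algebra of a subfactor:}
We use Jones' construction \cite[\S 4]{palg} in the form given in \cite[\S 2]{jp}. Let $A \subset D$ be an inclusion of $II_1$ factors of finite index $d_D^2$. Let $E$ be the trace-preserving expectation onto $A$, and let $\{\lambda\}$ be a finite basis, so that $x = \sum_\lambda \lambda E(\lambda^\dagger x)$ \cite{pp1}. This expansion shows that the vectors of $L^2(D)$ which are bounded for the right action of $A$ are exactly the elements of $D$.

Put $D_0 = A$ and $D_n = D \oA \dotsb \oA D$, with $n$ factors. If $e_1,e_2,\dotsc$ are the Jones projections and $u_j = d_D^{\,j}\, e_j \dotsm e_1$, then
\begin{equation}\label{eq:theta}
x_1 \oA \dotsb \oA x_n \longmapsto x_1 u_1 x_2 u_2 \dotsm u_{n-1} x_n
\end{equation}
identifies $D_n$ with the $n$-th algebra of the Jones tower. The adjoint of this element is $x_n^\dagger \oA \dotsb \oA x_1^\dagger$. We always give $D_n$ the inner product $\langle x,y\rangle = d_D^{\,n}\,\tau(y^\dagger x)$, that is,
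\begin{equation}\label{eq:ip}
\langle x_1 \oA \dotsb \oA x_n,\ y_1 \oA \dotsb \oA y_n\rangle
= d_D^{\,n}\,\tau\bigl(y_n^\dagger E(\dotsm y_2^\dagger E(y_1^\dagger x_1)x_2\dotsm)x_n\bigr).
\end{equation}

The $n$-box space is $A' \cap D_n$. To evaluate a labelled tangle, draw it with the marked points of every box on the bottom edge, and move a horizontal line from top to bottom. The line carries a vector, initially $1$, with one tensor factor for each shaded segment. It changes as follows.
\begin{enumerate}
\item An input box inserts its label at the corresponding place.
\item A local maximum of a string inserts a factor $1$ if it is shaded below. Otherwise it splits a factor by $\Delta(x) = d_D^{-1}\sum_\lambda \lambda \oA \lambda^\dagger x$.
\item A local minimum applies $d_D E$ to a factor if it is shaded above. Otherwise it multiplies two adjacent factors.
\end{enumerate}
(We have reflected the pictures of \cite{jp}, so that the multiplication tangle is the one used for $Gr_j$.) Note that by \eqref{eq:ip} the map $\Delta$ is the adjoint of multiplication.

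\begin{theorem}[{\cite[Theorem 4.2.1]{palg}, \cite[\S 2]{jp}}]\label{thm:jones}
If $A \subset D$ is extremal, in particular if $A' \cap D = \C$, these rules define a spherical C$^*$-planar algebra of modulus $d_D$ with one-dimensional $0$-box spaces. It is the planar algebra of $A \subset D$.
\end{theorem}

\noindent\textbf{The ambient planar algebra:}
Let $C = M_k \otimes M_k^{op}$, with its dense subalgebra $C^0 = Gr_k \otimes \overline{Gr_k}$. Theorem \ref{thm:gjs} and the standard facts on multistep basic constructions, opposites and tensor products \cite{pp2,palg} describe $A \subset C$ as follows. We have $d_C = \delta^{2k}$ and $C_n = M_{nk} \otimes M_{nk}^{op}$. The planar algebra, which is called $\mc C_k(\mc P \otimes \mc P^{rev})$ in \cite{cur} and which we call $\mc R$, has box spaces
\begin{equation*}
R_n = A' \cap C_n = P_{nk} \otimes \overline{P_{nk}} .
\end{equation*}
A tangle acts on the two factors separately, each of its strings standing for $k$ parallel strings of $\mc P$. We also apply $\circ$ and $\wedge$ to the two factors separately.

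Substituting the diagrams of the Jones projections in \eqref{eq:theta} gives
\begin{equation}\label{eq:juxt}
c_1 \oA \dotsb \oA c_n = c_1 \wedge \dotsb \wedge c_n \qquad (c_i \in C^0).
\end{equation}
These vectors span a dense subspace of $L^2(C_n)$, because \eqref{eq:theta} is strongly continuous in each variable. The factor $d_C^{\,n}$ cancels the normalization of the trace, so inner products in $C_n$ are values of closed diagrams. In particular
\begin{equation}\label{eq:pair}
\langle x \otimes \bar y,\ \xi \otimes \bar\eta\rangle = \langle \hat x,\xi\rangle\,\overline{\langle \hat y,\eta\rangle}
\qquad (x,y \in Gr_{nk},\ \xi,\eta \in P_{nk}).
\end{equation}

\section{The gluing map}\label{sec:gluing}

Consider the positive invertible central element
\begin{equation*}
w = \sum_v \Bigl(\frac{\mu_v}{n_v}\Bigr)^{1/2} \sum_i e^v_{ii} \ \in V(k,k).
\end{equation*}
The reflection $\dagger$ permutes the summands of $V(k,k)$ and preserves $n_v$ and $\mu_v$. Hence $w^\dagger = w = w^*$, and $w$ is unchanged by a half-turn. For $n \geq 1$ put
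\begin{equation*}
\omega_n = \sum_\xi (\xi \circ w^{\wedge n}) \otimes \bar\xi \ \in R_n,
\qquad p = \omega_2, \qquad q = I^{-1/2}\omega_3,
\end{equation*}
where $\xi$ runs over an orthonormal basis of $P_{nk}$. The sum is independent of the basis. Rotation by $2k$ strings is a unitary of $P_{nk}$ that commutes with $\xi \mapsto \xi \circ w^{\wedge n}$, so $\omega_n$ is invariant under rotation in $\mc R$. We therefore need not mark its distinguished interval.

These are the $p$ and $q$ of \cite[\S 2]{cur}. Indeed, $q$ is defined there by the property
$\langle \xi \otimes \bar\eta, q\rangle = I^{-1/2}\,\xi \circ w^{\wedge 3} \circ \eta^*$ for $\xi,\eta \in P_{3k}$. As for $p$, bending half of the strings upwards identifies $P_{2k}$ with $V(k,k)$, which has the orthonormal basis $\mu_v^{-1/2}e^v_{ij}$. In this position
\begin{equation*}
p = \sum_v \frac{1}{n_v}\sum_{i,j} e^v_{ij} \otimes \overline{e^v_{ij}} .
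\end{equation*}
This is a projection, and $\|p\|^2 = (\Tr \otimes \Tr)(p) = \sum_v \mu_v^2 = I$. In expressions such as $c \circ p$ we always take $p$ in this position.

Define the \textit{gluing map} $\Psi: C^0 \to B^0$ by
\begin{equation*}
\Psi(x \otimes \bar y) = x \circ w \circ y^* \ =\
\begin{tikzpicture}[baseline=-.5ex,scale=.6]
\draw[line width=4pt] (0,-2) -- (0,2);
\draw[thick,rounded corners,fill=white] (-.9,.75) rectangle (.9,1.6);
\draw[thick,rounded corners,fill=white] (-.5,-.35) rectangle (.5,.35);
\draw[thick,rounded corners,fill=white] (-.9,-1.6) rectangle (.9,-.75);
\node at (0,1.17) {$x$}; \node at (0,0) {$w$}; \node at (0,-1.17) {$y^*$};
\end{tikzpicture}
\qquad (x,y \in Gr_k).
\end{equation*}
The picture shows that $\Psi$ commutes with $\dagger$, and with the left and right actions of $Gr_0 \otimes \overline{Gr_0}$.

\begin{lemma}\label{moments}
For $c_1,\dotsc,c_n \in C^0$ we have
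\begin{equation*}
\tau\bigl(\Psi(c_1)\dotsm\Psi(c_n)\bigr) = \langle c_1 \wedge \dotsb \wedge c_n,\ \omega_n\rangle .
\end{equation*}
\end{lemma}

\begin{proof}
We may take $c_i = x_i \otimes \bar y_i$. Put $x = x_1 \wedge \dotsb \wedge x_n$ and $y = y_1 \wedge \dotsb \wedge y_n$. The product in $B^0$ is juxtaposition, so $\Psi(c_1)\dotsm\Psi(c_n) = x \circ w^{\wedge n} \circ y^*$. By Parseval's identity in $P_{nk}$, its trace is
\begin{equation*}
\langle \hat x \circ w^{\wedge n}, \hat y\rangle
= \sum_\xi \langle \hat x, \xi \circ w^{\wedge n}\rangle\,\overline{\langle \hat y,\xi\rangle}.
\end{equation*}
By \eqref{eq:pair} this equals $\langle x \otimes \bar y,\omega_n\rangle$.
\end{proof}

\begin{proposition}\label{isometry}
The inclusion $A \subset B$ has finite index $d^2$, and $A' \cap B = \C$. There is an $A$-bimodule map $U: B \to C$ which commutes with $\dagger$ and is isometric for the inner products \eqref{eq:ip}. Its adjoint maps $C$ to $B$, and
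\begin{equation*}
U^*c = d^{-1/2}\Psi(c), \qquad UU^*c = c \circ p \qquad (c \in C^0).
\end{equation*}
\end{proposition}

\begin{proof}
For $c_1,c_2 \in C^0$, Lemma \ref{moments} gives
\begin{equation*}
\tau\bigl(\Psi(c_1)^\dagger\Psi(c_2)\bigr) = \langle c_1^\dagger \wedge c_2,\ \omega_2\rangle = \langle c_2 \circ p,\ c_1\rangle .
\end{equation*}
The last two expressions are the same closed diagram: $c_1^\dagger \wedge c_2$ is capped above by the Temperley--Lieb sums, and the bottom strings of $c_1^\dagger$ are joined to those of $c_2$ through $p$. Thus $\Psi$ extends to a partial isometry $L^2(C) \to L^2(B,\tau)$ with initial projection $c \mapsto c \circ p$. By continuity the extension is $A$-bimodular and commutes with $\dagger$. It is onto, since by \eqref{eq:depth} every $b \in V(s,t)$ can be written as
\begin{equation*}
b = \sum_i a_i \circ a_i^* \circ b = \Psi\Bigl(\sum_i a_i \otimes \overline{b^* \circ a_i \circ w^{-1}}\Bigr).
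\end{equation*}
So $L^2(B)$ is isomorphic to a sub-bimodule of $L^2(C)$, and $d^2 = [B:A]$ is finite.

Now rescale the inner product of $B$ by $d$, as in \eqref{eq:ip}. Then $d^{-1/2}\Psi$ is a coisometry, and we let $U$ be its adjoint. Bimodule maps preserve bounded vectors, so $U(B) \subset C$ and $U^*(C) \subset B$. They also preserve central vectors, so
\begin{equation*}
A' \cap B = U^*U(A' \cap B) \subset \Psi(R_1) \subset V(0,0) = \C . \qedhere
\end{equation*}
\end{proof}

\section{The higher relative commutants}\label{sec:commutants}

Let $\mc Q = (Q_n)$ be the planar algebra of $A \subset B$. By Proposition \ref{isometry} and Theorem \ref{thm:jones}, it is a spherical C$^*$-planar algebra of modulus $d$. Let $Y_n \in Q_n$, $n \geq 1$, be the Temperley--Lieb diagram with exactly one shaded region. It is obtained from $1 \in B$ by applying $\Delta$ a total of $n-1$ times. Since $\Delta$ is adjoint to multiplication,
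\begin{equation}\label{eq:Y}
\langle b_1 \oA \dotsb \oA b_n,\ Y_n\rangle = \langle b_1 \dotsm b_n, 1\rangle = d\,\tau(b_1 \dotsm b_n).
\end{equation}

Let $U_n = U \oA \dotsb \oA U : B_n \to C_n$, with $U_0$ the identity of $A$. Following \cite{cur}, put
\begin{equation*}
\Sym(\mc P)_n = R_n \circ p^{\wedge n} \ \subset R_n .
\end{equation*}

\begin{proposition}\label{commutants}
The map $U_n$ restricts to a $\dagger$-preserving bijection of $Q_n$ onto $\Sym(\mc P)_n$. Moreover
\begin{equation*}
d^2 = I, \qquad U_2(Y_2) = p, \qquad U_3(Y_3) = d^{1/2}q .
\end{equation*}
\end{proposition}

\begin{proof}
For $b \in B$ and $c \in C$ we have $\langle U(b)a, c\rangle = \langle ba, U^*c\rangle$ for all $a \in A$. This means that
\begin{equation}\label{eq:E}
d_C\,E\bigl(c^\dagger\, U(b)\bigr) = d\,E\bigl(U^*(c)^\dagger\, b\bigr).
\end{equation}
Using this $n$ times in \eqref{eq:ip}, we see that the adjoint of $U_n$ is $U^* \oA \dotsb \oA U^*$. So $U_n$ is an isometry, and by \eqref{eq:juxt} and density its range projection is $c \mapsto c \circ p^{\wedge n}$. Both $U_n$ and $U_n^*$ commute with $\dagger$ and preserve central vectors. This proves the first statement.

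For $c = c_1 \wedge \dotsb \wedge c_n$ with $c_i \in C^0$, equation \eqref{eq:Y} and Lemma \ref{moments} give
\begin{equation*}
\langle c, U_nY_n\rangle = \langle U_n^*c, Y_n\rangle
= d^{1-n/2}\,\tau\bigl(\Psi(c_1)\dotsm\Psi(c_n)\bigr) = d^{1-n/2}\langle c,\omega_n\rangle .
\end{equation*}
Hence $U_nY_n = d^{1-n/2}\omega_n$. In particular $U_2Y_2 = p$. As $Y_2$ is the unit of $B_2$, it follows that $d^2 = \|Y_2\|^2 = \|p\|^2 = I$. Finally $U_3Y_3 = d^{-1/2}\omega_3 = d^{1/2}q$.
\end{proof}

Let $G$ be a planar tangle without shading, whose boxes may have any number of marked points. Thickening each string to a shaded \textit{band} turns it into a shaded tangle $\widetilde G$. Let $\widetilde G^{\,p}$ be the partially labelled tangle of $\mc R$ obtained by placing one $p$ on each band. From now on we write $U$ for any of the maps $U_n$.

\begin{lemma}\label{bands}
For all labels $x_1,\dotsc,x_m$ from $\mc Q$ we have
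\begin{equation*}
U\,Z^{\mc Q}_{\widetilde G}(x_1,\dotsc,x_m) = Z^{\mc R}_{\widetilde G^{\,p}}(Ux_1,\dotsc,Ux_m).
\end{equation*}
\end{lemma}

\begin{proof}
Read $\widetilde G$ from top to bottom by the rules of Section \ref{sec:background}, and apply $U$ to the vector at each level. There are three kinds of step.

An input box inserts $x_i$, and after applying $U$ this is the insertion of $Ux_i$. A minimum of a band replaces two adjacent factors $b \oA b'$ by $d\,E(bb')$. By \eqref{eq:E} this equals $d_C\,E(U(b)U(b'))$, which is the effect of the same minimum in $\mc R$. A maximum of a band inserts $Y_2$. After applying $U$ it inserts $p$, which is the same maximum in $\mc R$ with a $p$ placed on it.

The left hand side is therefore the value in $\mc R$ of $\widetilde G$, with labels $Ux_i$ and with a $p$ at every maximum. Each band has a maximum or ends on an input box, and $Ux_i$ is unchanged when $p$ is attached to one of its bands. Since $p$ is an idempotent invariant under a half-turn, we may leave exactly one $p$ on each band.
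\end{proof}

\section{The planar algebra}\label{sec:palg}

Let $T$ be a shaded tangle with $2n_0$ marked points on its output box and $2n_1,\dotsc,2n_m$ on its input boxes. Input $0$-boxes only contribute scalar factors, so we erase them. The marked points bound $N = n_0 + \dotsb + n_m$ shaded intervals. Each marked point lies on one string and one shaded interval, so the strings and these intervals form a family of disjoint simple closed curves, which we call the \textit{circuits} of $T$. Each circuit has a shaded region along one of its sides. Let $\ell(T)$ be the number of circuits, and let $h(T)$ be the number of those for which this side is the outside.

Form an unshaded tangle $G(T)$ by merging, at each of the $N$ shaded intervals, the two strings that end there into a single string. We regard the $N$ new trivalent vertices as input boxes. Let $f(T)$ be the tangle $\widetilde{G(T)}$ with $q$ in each of these boxes and with $p$ on each closed band.

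To define the spin factor, draw $T$ so that every box has half of its marked points on top, half on the bottom, and its distinguished interval on the left. Let $\kappa(T)$ be the number of local extrema of strings that are shaded on the inside of the bend, minus the number that are shaded on the outside. Put
\begin{equation*}
\sigma(T) = I^{-\kappa(T)/4 - h(T)} .
\end{equation*}

\begin{definition}[{\cite[\S 4]{cur}}]\label{def:sym}
$\Sym(\mc P)$ consists of the spaces $\Sym(\mc P)_n$, with the involution of $\mc R$ and the maps
\begin{equation*}
Z^{\Sym}_T = \sigma(T)\,Z^{\mc R}_{f(T)} .
\end{equation*}
\end{definition}

\begin{remark}\label{conventions}
For a connected tangle with at least one marked point, this is exactly the definition in \cite{cur}. In that case there are no closed strings, and $h(T)$ is $1$ for a $0$-tangle with shaded outer region and $0$ otherwise. For general tangles we have supplied two conventions that are not written in \cite{cur}: a closed string carries a $p$, and the factor $I^{-1}$ is counted once for every closed component lying in a shaded region.

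Both are needed. A closed string must have the value $I^{1/2}$ with either shading. But its double has the value $\delta^{4k}$ without $p$ and $I$ with $p$, while its extrema contribute $I^{-1/2}$ or $I^{1/2}$ according to the shading. No other extension of the definition is possible, since a planar algebra with scalar $0$-box spaces is determined by its connected tangles.
\end{remark}

We first evaluate $\widetilde{G(T)}$ in $\mc Q$, with $Y_3$ in place of $q$.

\begin{lemma}\label{loops}
For $x_i \in Q_{n_i}$ we have
\begin{equation*}
Z^{\mc Q}_{\widetilde{G(T)}}(x_1,\dotsc,x_m,Y_3,\dotsc,Y_3) = d^{\,\ell(T)}\,Z^{\mc Q}_T(x_1,\dotsc,x_m).
\end{equation*}
\end{lemma}

\begin{proof}
Thicken each string of $T$ towards its shaded side. One edge of the band is then the string itself, and the other is a parallel copy. At a shaded interval, $Y_3$ leads the two original strings to the box and joins the two copies to each other:
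\begin{equation*}
\begin{tikzpicture}[scale=.8,thick]
\foreach \s in {0,9} {
\begin{scope}[xshift=\s cm]
\fill[gray!35] (-.9,0) -- (-.9,.6) to[out=90,in=-90] (-.2,1.7) -- (-.2,2) -- (.2,2)
  -- (.2,1.7) to[out=-90,in=90] (.9,.6) -- (.9,0) -- cycle;
\draw (-.9,0) -- (-.9,.6) to[out=90,in=-90] (-.2,1.7) -- (-.2,2);
\draw (.9,0) -- (.9,.6) to[out=90,in=-90] (.2,1.7) -- (.2,2);
\draw[ultra thick] (-1.3,2) -- (1.3,2);
\end{scope}}
\node at (0,-.55) {$T$};
\begin{scope}[xshift=4.5cm]
\draw (-.75,0) -- (-.75,.5) to[out=90,in=210] (0,1.3) -- (0,2);
\draw (.75,0) -- (.75,.5) to[out=90,in=-30] (0,1.3);
\fill (0,1.3) circle (.09);
\draw[ultra thick] (-1.3,2) -- (1.3,2);
\node at (0,-.55) {$G(T)$};
\end{scope}
\begin{scope}[xshift=9cm]
\filldraw[fill=white] (-.55,0) -- (-.55,.4) arc (180:0:.55) -- (.55,0);
\node at (0,-.55) {$\widetilde{G(T)}$ with $Y_3$};
\end{scope}
\end{tikzpicture}
\end{equation*}
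The original strings thus reproduce $T$, each shaded on the same side as before. The copies close up to one loop parallel to each circuit.

Since the $0$-box spaces of $\mc Q$ are scalar, the closed components of a labelled diagram can be replaced by their values one at a time, innermost first. The diagram on the left hand side has the same components as the labelled tangle $T$, with the same shadings, and $\ell(T)$ further components that are simple loops. Each loop has the value $d$.
\end{proof}

Next we express the spin factor through the same count. Let $\epsilon(n) \in \{0,1\}$ be the parity of $n$, and put $\epsilon(T) = \epsilon(n_0) - \sum_{i=1}^m \epsilon(n_i)$.

\begin{lemma}\label{spin}
We have $\sigma(T) = d^{\,N/2 - \ell(T) + \epsilon(T)/2}$. In particular $\sigma(T)$ does not depend on the drawing of $T$.
\end{lemma}

\begin{proof}
Let the strings meet the boxes at right angles, and orient each circuit so that its shaded region is on the left. The tangent turns through $2\pi$ along a circuit shaded inside, and through $-2\pi$ along a circuit shaded outside. The total turning is therefore $2\pi(\ell(T) - 2h(T))$.

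We now add up the same turning piece by piece. The strings contribute $\pi\kappa(T)$. The $2N$ marked points contribute $\pi/2$ each. The shaded intervals are straight, except that a box with $n_i$ odd has its right side shaded. That interval passes two corners of the box, and contributes $\pi$ for the output box and $-\pi$ for an input box. Hence
\begin{equation*}
\kappa(T) + N + \epsilon(T) = 2\ell(T) - 4h(T).
\end{equation*}
Since $I = d^2$, we have $\sigma(T) = d^{-\kappa(T)/2 - 2h(T)}$, and the formula follows.
\end{proof}

\begin{theorem}\label{main}
Let $\mc P$ be a finite-depth subfactor planar algebra of modulus $\delta > 1$. Then $\Sym(\mc P)$ is a spherical C$^*$-planar algebra. The maps
\begin{equation*}
\Phi_n = d^{\,\epsilon(n)/2}\,U_n : Q_n \to \Sym(\mc P)_n
\end{equation*}
form an isomorphism of planar $*$-algebras from the planar algebra of $M_0 \otimes M_0^{op} \subset M_0 \boxtimes M_0^{op}$ onto $\Sym(\mc P)$.
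\end{theorem}

\begin{proof}
By Proposition \ref{commutants}, each $\Phi_n$ is a bijection preserving the involution, and $q = d^{-1/2}UY_3$. In particular $q$ lies in $\Sym(\mc P)_3$, so it absorbs a $p$ on each of its bands. Every band of $f(T)$ that is not closed ends on a $q$, so we may put a $p$ on every band of $f(T)$ without changing its value. Lemmas \ref{bands}, \ref{loops} and \ref{spin}, in this order, now give
\begin{align*}
Z^{\Sym}_T(Ux_1,\dotsc,Ux_m)
&= \sigma(T)\,d^{-N/2}\;U Z^{\mc Q}_{\widetilde{G(T)}}(x_1,\dotsc,x_m,Y_3,\dotsc,Y_3)\\
&= \sigma(T)\,d^{\,\ell(T) - N/2}\;U Z^{\mc Q}_T(x_1,\dotsc,x_m)\\
&= d^{\,\epsilon(T)/2}\;U Z^{\mc Q}_T(x_1,\dotsc,x_m)
\end{align*}
for every tangle $T$ and all $x_i \in Q_{n_i}$. By the definition of $\epsilon(T)$, this says that
\begin{equation*}
Z^{\Sym}_T(\Phi_{n_1}x_1,\dotsc,\Phi_{n_m}x_m) = \Phi_{n_0}\,Z^{\mc Q}_T(x_1,\dotsc,x_m).
\end{equation*}
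So the maps $Z^{\Sym}_T$ are the structure maps of $\mc Q$, transported by $\Phi$. Compatibility with composition and with the involution, positivity and sphericality hold in $\mc Q$, and therefore in $\Sym(\mc P)$.
\end{proof}

\begin{remark}
In \cite{cur}, $\Sym(\mc P)_n$ is identified with a relative commutant by way of a diagrammatic model of the Jones tower. This identification is our $\Phi_n$, because the formula for $\Phi_n$ makes sense on all of $B_n$ and produces that model.

To see this, note that the three steps in the proof of Lemma \ref{bands} apply to any vector on the horizontal line, central or not. Multiplying two factors amounts to inserting $Y_3$ and applying two minima of bands, and $\Delta$ amounts to inserting $Y_3$ and applying one. So $U$ turns both operations into the attachment of $d^{1/2}q$. The product of $B_{2r}$ joins $r$ pairs of bands, and the product of $B_{2r+1}$ also multiplies the two middle factors. The inclusion $B_n \subset B_{n+1}$ inserts $Y_1$ in the middle for $n$ even, and applies $\Delta$ in the middle for $n$ odd. Hence $\Phi_n$ maps $B_n$ onto $C_n \circ p^{\wedge n}$, where the product is that of $C_n$ for $n$ even and merges the two middle bands by $q$ for $n$ odd. The inclusions become the insertion of $I^{1/2}\omega_1$ and the splitting of the middle band by $q$. These are the products and inclusions of \cite[\S 3]{cur}.
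\end{remark}

\begin{remark}
The step from Theorem \ref{main} to the asymptotic inclusion is the one in \cite[Remark 4.7]{cur}, and we recall it for completeness. If $e \in M_2$ is the Jones projection, cutting down $M_2 \otimes M_2^{op} \subset M_2 \boxtimes M_2^{op}$ by $e \otimes e^{op}$ gives $A \subset B$ and does not change the planar algebra. By \cite{cjs}, the larger inclusion is the symmetric enveloping inclusion of $M_1 \subset M_2$, a subfactor whose planar algebra is the dual $\mc P^{op}$ (the shading is reversed). By Popa's work \cite{pop1,pop2}, the standard invariant of a subfactor determines that of its symmetric enveloping inclusion, and for a hyperfinite subfactor of finite depth this inclusion is the asymptotic one. Exchanging $\mc P$ and $\mc P^{op}$, we conclude that a finite-depth hyperfinite subfactor with planar algebra $\mc P$ has an asymptotic inclusion with planar algebra $\Sym(\mc P^{op})$.
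\end{remark}

\begin{thebibliography}{99}

\bibitem{bakshi} K. C. Bakshi, \textit{Intermediate planar algebra revisited}, Internat. J. Math. \textbf{29} (2018); arXiv:1611.05811.

\bibitem{cur} S. Curran, \textit{On the planar algebra of Ocneanu's asymptotic inclusion}, Internat. J. Math. \textbf{23} (2012), 1250114. Numbering refers to arXiv:1205.2811.

\bibitem{cjs} S. Curran, V. F. R. Jones and D. Shlyakhtenko, \textit{On the symmetric enveloping algebra of planar algebra subfactors}, Trans. Amer. Math. Soc. \textbf{366} (2014), 113--133; arXiv:1105.1721.

\bibitem{evk} D. E. Evans and Y. Kawahigashi, \textit{Quantum symmetries on operator algebras}, Oxford University Press, 1998.

\bibitem{fk} P. Fendley and V. Krushkal, \textit{Tutte chromatic identities from the Temperley--Lieb algebra}, Geom. Topol. \textbf{13} (2009), 709--741.

\bibitem{gjs} A. Guionnet, V. F. R. Jones and D. Shlyakhtenko, \textit{Random matrices, free probability, planar algebras and subfactors}, Quanta of maths, Clay Math. Proc. \textbf{11}, Amer. Math. Soc., 2010, 201--239; arXiv:0712.2904.

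\bibitem{izumi} M. Izumi, \textit{The structure of sectors associated with Longo--Rehren inclusions. I}, Comm. Math. Phys. \textbf{213} (2000), 127--179.

\bibitem{palg} V. F. R. Jones, \textit{Planar algebras, I}, New Zealand J. Math. \textbf{52} (2021), 1--107; arXiv:math/9909027.

\bibitem{jp} V. F. R. Jones and D. Penneys, \textit{The embedding theorem for finite depth subfactor planar algebras}, Quantum Topol. \textbf{2} (2011), 301--337; arXiv:1007.3173.

\bibitem{lx} Z. Liu and F. Xu, \textit{Jones--Wassermann subfactors for modular tensor categories}, Adv. Math. \textbf{355} (2019); arXiv:1612.08573.

\bibitem{longo} R. Longo, \textit{A duality for Hopf algebras and for subfactors. I}, Comm. Math. Phys. \textbf{159} (1994), 133--150.

\bibitem{lr} R. Longo and K.-H. Rehren, \textit{Nets of subfactors}, Rev. Math. Phys. \textbf{7} (1995), 567--597.

\bibitem{mas1} T. Masuda, \textit{An analogue of Longo's canonical endomorphism for bimodule theory and its application to asymptotic inclusions}, Internat. J. Math. \textbf{8} (1997), 249--265.

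\bibitem{mas2} T. Masuda, \textit{Generalization of Longo--Rehren construction to subfactors of infinite depth and amenability of fusion algebras}, J. Funct. Anal. \textbf{171} (2000), 53--77.

\bibitem{mug1} M. M\"uger, \textit{From subfactors to categories and topology. I}, J. Pure Appl. Algebra \textbf{180} (2003), 81--157.

\bibitem{mug2} M. M\"uger, \textit{From subfactors to categories and topology. II}, J. Pure Appl. Algebra \textbf{180} (2003), 159--219.

\bibitem{ocn} A. Ocneanu, \textit{Quantized groups, string algebras and Galois theory for algebras}, Operator algebras and applications, Vol. 2, London Math. Soc. Lecture Note Ser. \textbf{136}, 1988, 119--172.

\bibitem{pp1} M. Pimsner and S. Popa, \textit{Entropy and index for subfactors}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{19} (1986), 57--106.

\bibitem{pp2} M. Pimsner and S. Popa, \textit{Iterating the basic construction}, Trans. Amer. Math. Soc. \textbf{310} (1988), 127--133.

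\bibitem{pop1} S. Popa, \textit{Symmetric enveloping algebras, amenability and AFD properties for subfactors}, Math. Res. Lett. \textbf{1} (1994), 409--425.

\bibitem{pop2} S. Popa, \textit{Some properties of the symmetric enveloping algebra of a subfactor, with applications to amenability and property T}, Doc. Math. \textbf{4} (1999), 665--744.

\end{thebibliography}

\end{document}
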